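\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\V{\mathcal{V}}
\def\Q{\mathcal{Q}}
\def\X{\mathcal{X}}
\def\M{\mathcal{M}}
\def\Sol{\mathcal{S}}
\def\Cub{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Calder\'on's problem with sparse unknowns]{Calder\'on's Inverse Problem with a Finite Number of Measurements: sparse unknowns at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global stability estimates, uniform in the resolution, for the Gel'fand-Calder\'on and Calder\'on problems with sparse unknowns. If two bounded potentials differ by $s$ wavelets of arbitrary sizes and positions, then finitely many measurements, fixed in advance, control their difference linearly in $L^p$ for some $p>0$. For spline wavelets one can take $p=c/s$. For Haar wavelets this order is optimal, and any single nonzero boundary input suffices. In particular, on a grid of $M$ cells the Lipschitz constant grows like a power $M^{\Theta(s)}$, whereas without sparsity it is exponential in a power of $M$. We also treat piecewise constant conductivities on unknown dyadic partitions, and show that $O(s)$ random scalar measurements allow for a H\"older stable reconstruction in the presence of noise and mismodeling errors.
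\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^d$, $d\ge3$, be a bounded connected Lipschitz domain and let $q\in L^\infty(\Omega)$ be real. When the Dirichlet problem for
\[
(-\Delta+q)u=0\qquad\text{in }\Omega
\]
is well posed, the boundary behaviour of the solutions is encoded in the Dirichlet-to-Neumann map
\[
\Lambda_q\colon H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega),\qquad u|_{\partial\Omega}\mapsto\partial_\nu u|_{\partial\Omega}.
\]
The Gel'fand-Calder\'on problem asks for $q$, given $\Lambda_q$. In Calder\'on's problem \cite{Cal} the equation is $\nabla\cdot(\sigma\nabla u)=0$, the unknown conductivity satisfies
\begin{equation}\label{eq:lambda}
\lambda^{-1}\le\sigma\le\lambda,
\end{equation}
and the data are $\Lambda_\sigma\colon u|_{\partial\Omega}\mapsto\sigma\partial_\nu u|_{\partial\Omega}$.

Bounded potentials and regular conductivities are uniquely determined \cite{SU}, but even under smoothness bounds the stability is only logarithmic \cite{Ale,Man}. It becomes Lipschitz for conductivities that are piecewise constant on a known partition \cite{AV}. The ill-posedness then reappears in the constant, which on a grid of $M$ cells is at least $\exp(cM^{1/(2d-1)})$ \cite{Ron}; see \cite{BHQ} for potentials.

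A finite-dimensional prior also makes finitely many measurements sufficient. Alberti and Santacesaria proved this with inputs depending on the unknown \cite{AS1}, and then, near a known potential $q_0$, with inputs generated from $q_0$ \cite{AS2}. Global results with prescribed inputs are in \cite{Har1,AS3,AAFS}, and H\"older estimates for compact analytic families in \cite{Car}. More recently, a class with $n$ parameters has been identified from $2n+1$ random scalar measurements \cite{APSS}, and from a single random input \cite{ASS,Har2}.

In \cite{AS2} it is asked whether sparsity can be exploited, as in compressed sensing. As regards uniqueness, \cite{ASS} gives a positive answer, since it covers countable unions of subspaces. However, the Lipschitz and H\"older estimates quoted above concern a fixed finite-dimensional model. For a sum of $s$ wavelets one must therefore prescribe a finest scale, and the known bounds on the constant blow up exponentially as this scale is refined. This leaves open whether a sparse unknown can actually be recovered at high resolution.

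We show that this exponential loss does not occur. We obtain one estimate, with one constant and one finite set of measurements, for all sums of $s$ wavelets. The wavelets may be nested, adjacent or arbitrarily small, and in the Schr\"odinger case the rest of the potential is arbitrary and unknown.

Two earlier lines of work are close in spirit. Small inclusions can be identified stably when they are well separated \cite{FV,CMV}. Without separation, in the linear problem of recovering $s$ spikes on a grid from low frequencies, noise is amplified by a power of the resolution proportional to $s$ \cite{Don,DN,BGY}. We find the same law for a nonlinear problem. It does not follow by linearization, because the linear response of a cluster may cancel to high order, and is then dominated by multiple scattering. Instead, we follow the full response of each cluster outwards, from its own scale up to the boundary.

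Section~\ref{sec:main} contains the stability theorems, which are proved in Section~\ref{sec:stab}. Reconstruction from few noisy measurements is discussed in Section~\ref{sec:rec}. Two technical results, which rule out cancellations between different scales, are deferred to Section~\ref{sec:tech}.

\section{Main results}\label{sec:main}

We begin with the Gel'fand-Calder\'on problem. Assume that $K=[0,1]^d$ is contained in $\Omega$. Let $\Q_R$ be the set of real potentials with
\[
\|q\|_{L^\infty(\Omega)}\le R,\qquad\|(-\Delta+q)^{-1}\|_{H^{-1}(\Omega)\to H^1_0(\Omega)}\le R.
\]
Fix a nonempty open set $\Gamma\subseteq\partial\Omega$ and any sequence $(f_n)$ in $H^{1/2}(\partial\Omega)$ whose closed span contains the functions supported in $\Gamma$. The $f_n$ are real, and may themselves be supported in $\Gamma$. For a Neumann datum $\psi$ and a boundary operator $\Lambda$ we set
\[
|\psi|_N=\max_{n\le N}|\langle\psi,f_n\rangle|,\qquad|\Lambda|_N=\max_{m,n\le N}|\langle\Lambda f_m,f_n\rangle|.
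\]

Let $\V$ be a finite-dimensional space of real, bounded, compactly supported functions on $\R^d$. An \emph{atom} is a function
\[
x\mapsto\varphi(2^jx-\kappa),\qquad\varphi\in\V,\quad j\in\{0,1,2,\dots\},\quad\kappa\in\Z^d,
\]
supported in $K$, and $\Sigma_s$ is the set of sums of at most $s$ atoms. This covers all dyadic wavelet systems with bounded, compactly supported generators. We say that $\V$ is of \emph{spline type} if its elements are polynomial on each cube of some dyadic grid. When $\V=\R\chi_K$ we write $\Cub_s$ for $\Sigma_s$. Thus $\Cub_s$ consists of the linear combinations of $s$ indicator functions of dyadic cubes, and a sum of $s$ Haar wavelets belongs to $\Cub_{2^ds}$.

For $p>0$ let $\|h\|_p=(\int_K|h|^p)^{1/p}$. This quantity is nondecreasing in $p$.

\begin{theorem}\label{thm:W}
For every $\V$, $R$ and $s$ there are $p\in(0,1]$, $N\in\N$ and $C>0$ such that
\[
\|q_1-q_2\|_p\le C\,|\Lambda_{q_1}-\Lambda_{q_2}|_N
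\]
for all $q_1,q_2\in\Q_R$ with $q_1-q_2\in\Sigma_s$. If $\V$ is of spline type, one can take $p=c/s$, where $c>0$ depends only on $d$ and $\V$.
\end{theorem}

For cubes, one experiment is enough, and it need not be generic.

\begin{theorem}\label{thm:O}
Let $f\in H^{1/2}(\partial\Omega)$ be real and nonzero. There is $c>0$, depending only on $\Omega$, $R$ and $f$, with the following property. For every $s$ there are $N\in\N$ and $C>0$ such that
\[
\|q_1-q_2\|_{c/s}\le C\,|\Lambda_{q_1}f-\Lambda_{q_2}f|_N
\]
for all $q_1,q_2\in\Q_R$ with $q_1-q_2\in\Cub_s$.
\end{theorem}

Some remarks follow. In them, $h$ is the difference of the coefficients and $\delta$ is the size of the difference of the data.
\begin{itemize}
\item Since $\|h\|_2^2\le\|h\|_\infty^{2-p}\|h\|_p^p$, both theorems give uniqueness and the H\"older estimate
\begin{equation}\label{eq:holder}
\|h\|_2\le C\delta^{p/2}
\end{equation}
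on a class that spans an infinite-dimensional space.
\item If $h\in\Cub_s$ is constant on the cells of a uniform grid of $M$ cubes, then $\|h\|_\infty\le M^{1/p}\|h\|_p$. Hence
\begin{equation}\label{eq:poly}
\|h\|_\infty\le CM^{s/c}\,\delta,
\end{equation}
with $C$ and $N$ independent of $M$.
\item The order $1/s$ is optimal. At the end of Section~\ref{sec:stab} we show that for $\Cub_s$, even with full data, necessarily $p\le d/(d+s-1)$, and the power of $M$ in \eqref{eq:poly} is at least $(d+s-1)/d$.
\item Only the difference of the potentials is sparse. They need not be close to each other or to a known potential.
\item Uniqueness from one far-field pattern for piecewise constant media was proved in \cite{BL}, when the total field does not vanish at the vertices. Theorem~\ref{thm:O} needs no such condition.
\end{itemize}

The same method applies directly to discontinuous conductivities. Here the partition is unknown, and there is no lower bound on the size of its cells.

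\begin{theorem}\label{thm:C}
For every $\lambda>1$ and $s$ there are $p\in(0,1]$, $N\in\N$ and $C>0$ such that
\[
\|\sigma_1-\sigma_2\|_p\le C\,|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}|_N
\]
for all $\sigma_1,\sigma_2\in1+\Cub_s$ satisfying \eqref{eq:lambda}.
\end{theorem}

Again \eqref{eq:holder} holds, and the Lipschitz constant on a grid is polynomial in $M$.

The proofs use compactness, and give no bound on the growth of $C$ and $N$ with $s$. They also do not show that $p$ is of order $1/s$ in Theorem~\ref{thm:C}, or in Theorem~\ref{thm:W} beyond spline type. These questions remain open.

\section{Lipschitz stability}\label{sec:stab}

We prove Theorems~\ref{thm:W}, \ref{thm:O} and \ref{thm:C} together, and refer to them as cases (W), (O) and (C), for wavelets, one input and conductivities. For $a=1,2$ write $L^a=-\nabla\cdot\sigma_a\nabla+q_a$, where $\sigma_a=1$ in (W) and (O), and $q_a=0$ in (C). In case (O), $\phi$ is the solution of $L^2\phi=0$ with trace $f$.

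For a ball $B$, let $\Sol^a(B)$ be the Hilbert space of complex solutions $u\in H^1_{\rm loc}(B)\cap L^2(B)$ of $L^au=0$, with the scale invariant norm $(|B|^{-1}\int_B\sigma_a|u|^2)^{1/2}$. Set
\[
\X(B)=\Sol^1(B)\otimes\Sol^2(B)\subseteq L^2(B\times B)\ \text{ in (W), (C)},\qquad\X(B)=\Sol^1(B)\ \text{ in (O)}.
\]
By a \emph{product} we mean $u\otimes v$ in (W) and (C), and simply $u$ in (O). For a bounded function $g$ of compact support define, in the three cases respectively,
\[
A[g](u\otimes v)=\int guv,\qquad A[g](u)=\int g\phi u,\qquad A[g](u\otimes v)=\int g\,\nabla u\cdot\nabla v.
\]
By Alessandrini's identity \cite{Ale}, the differences of the measurements are the values of $A[h]$ on products of solutions with traces among the $f_n$.

The norm of a functional $A$ on $\X(B(x,t))$ is denoted by $\|A\|_{x,t}$. By restriction,
\begin{equation}\label{eq:mono}
\|A\|_{x,t}\le(t/t')^d\|A\|_{x',t'}\qquad\text{if }B(x',t')\subseteq B(x,t).
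\end{equation}
By the De Giorgi--Nash--Moser estimates, point evaluations in $\frac34B$ are uniformly bounded on $\Sol^a(B)$. Hence restriction from $B$ to $\frac34B$, or to $\frac12B$, has uniformly bounded Hilbert--Schmidt norm. Together with Caccioppoli's inequality, this gives
\begin{equation}\label{eq:upper}
\|A[g]\|_{x,t}\le C\,\omega(x,t)\|g\|_\infty\qquad\text{if }\supp g\subseteq B(x,t/2),
\end{equation}
where $\omega(x,t)$ equals $t^d$ in (W), $t^d\|\phi\|_{\Sol^2(B(x,t))}$ in (O), and $t^{d-2}$ in (C).

We write $L_k\to L$ if the coefficients are uniformly bounded and elliptic, $\sigma_k\to\sigma$ locally in measure, and $q_k\to q$ weakly$^*$. The spaces associated with $L_k^a$ are denoted by $\X_k$, and $B_t=B(0,t)$.

\begin{lemma}\label{lem:comp}
Let $L_k^a\to L^a$.
\begin{enumerate}
\item[(i)] If $H_k\in\X_k(B)$ have norm at most $1$, a subsequence converges locally uniformly to some $H\in\X(B)$ of norm at most $1$.
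\item[(ii)] Suppose that the Dirichlet problems for $L^a_k$ in a bounded Lipschitz domain $U$ are uniformly well posed. Then the problem for $L^a$ is well posed, and the solutions with a fixed trace converge in $H^1(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the interior H\"older estimates give a convergent subsequence. Caccioppoli's inequality allows us to pass to the limit in the equation, in each variable, and Fatou's lemma bounds the norm. In (ii), let $u\in H^1(U)$ solve $L^au=0$, and let $u_k$ solve $L_k^au_k=0$ with the same trace. Then $L_k^a(u_k-u)=(L^a-L_k^a)u\to0$ in $H^{-1}(U)$, so $u_k\to u$. In particular $u=0$ if its trace vanishes, and the Fredholm alternative applies.
\end{proof}

In case (O), Lemma~\ref{lem:comp}(ii) and unique continuation show that the norm of $\phi$ on balls of a fixed small radius centred in $K$ is bounded above and below, uniformly for $q_2\in\Q_R$. The doubling inequality for solutions \cite{GL} then provides $D_0\in\N$ and $t_0,c>0$, depending only on $\Omega$, $R$ and $f$, such that
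\begin{equation}\label{eq:phi}
\|\phi\|_{\Sol^2(B(x,2t))}\le2^{D_0}\|\phi\|_{\Sol^2(B(x,t))},\qquad\omega(x,t)\ge c\,t^{d+D_0}
\end{equation}
for $x\in K$ and $t\le t_0$. In the other cases we put $D_0=0$, and the second inequality is trivial.

The next lemma says that a doubling inequality for a functional propagates outwards. It is a dual form of Simon's three annulus lemma \cite{Sim}. We call $L$ \emph{conical} if $q=0$ and $\sigma$ is homogeneous of degree zero.

\begin{lemma}\label{lem:three}
Let $L^1,L^2$ be conical. There is a countable set $E\subseteq[0,\infty)$, consisting of integers if $\sigma_1=\sigma_2=1$, with the following property. Suppose that $L_k^a\to L^a$ in $B_4$, that the potentials tend to zero uniformly, and that $D\in(0,\infty)\setminus E$. Then, for large $k$, every bounded functional $A$ on $\X_k(B_1)$ satisfies
\[
\|A\|_{0,1}\le2^D\|A\|_{0,2}\quad\Longrightarrow\quad\|A\|_{0,2}\le2^D\|A\|_{0,4}.
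\]
\end{lemma}

\begin{proof}
Separate variables, using the eigenfunctions of $-\sigma_a^{-1}\operatorname{div}(\sigma_a\nabla)$ on the sphere. This gives products $H_j$, homogeneous of degree $\alpha_j\ge0$, such that $(t^{-\alpha_j}H_j)_j$ is an orthonormal basis of $\X(B_t)$ for every $t$. Let $E=\{\alpha_j\}$.

If the claim fails, along a subsequence there are $A_k$ with
\[
\|A_k\|_{0,1}\le2^D,\qquad\|A_k\|_{0,2}=1,\qquad\|A_k\|_{0,4}\le2^{-D}.
\]
By Lemma~\ref{lem:comp}(ii), $H_j$ is the $L^2$ limit of some $H_{j,k}\in\X_k(B_4)$. We may assume that $A_k(H_{j,k})\to b_j$ for all $j$. Set $\beta(t)=\sum_j|b_j|^2t^{-2\alpha_j}$. Testing on finite sums gives $\beta(1)\le4^D$ and $\beta(4)\le4^{-D}$.

Now take unit vectors $H'_k\in\X_k(B_2)$ with $A_k(H_k')=1$. By Lemma~\ref{lem:comp}(i), a subsequence converges uniformly on $B_1$ to some $\sum_jc_jH_j$ with $\sum_j|c_j|^24^{\alpha_j}\le1$. Since $\|A_k\|_{0,1}$ is bounded, $\sum_jb_jc_j=1$, and so $\beta(2)\ge1$. Therefore
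\[
0\ge4^{-D}\beta(1)+4^D\beta(4)-2\beta(2)=\sum_j|b_j|^24^{-\alpha_j}\bigl(2^{\alpha_j-D}-2^{D-\alpha_j}\bigr)^2.
\]
As $D\notin E$, all $b_j$ vanish. This contradicts $\beta(2)\ge1$.
\end{proof}

Seen from far away, a small cluster of atoms will look like the following object. A \emph{point form of order at most $D$} at $y$ is a linear functional $F$ on the germs at $y$ of elements of the spaces $\X(B(y,t))$, such that $\|F\|_{y,t}\le Ct^{-D}$ for small $t$.

\begin{lemma}\label{lem:point}
Let $L_k^a\to L^a$ in $B_1$. Suppose that, for each $t\in\{1,\frac12,\frac14,\dots\}$, the functionals $A_k$ satisfy $\|A_k\|_{0,t}\le t^{-D}$ for large $k$. Then there is a point form $F$ of order at most $D$ at $0$ such that, along a subsequence,
\begin{enumerate}
\item[(i)] $A_k(H_k)\to F(H)$ whenever $H_k\in\X_k(B_t)$ converges to $H\in\X(B_t)$ in $L^2$;
\item[(ii)] $\limsup_k\|A_k\|_{0,1}\le\|F\|_{0,1}$.
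\end{enumerate}
Moreover, in cases (W) and (C), every point form at $y$ has finite rank as a bilinear form on $\Sol^1(B(y,t))\times\Sol^2(B(y,t))$.
\end{lemma}

\begin{proof}
For small dyadic $t$ the Dirichlet problems in $B_t$ are uniformly well posed. By Lemma~\ref{lem:comp}(ii) and the density of sums of products, each $H\in\X(B_{2t})$ is the $L^2$ limit on $B_t$ of some $H_k\in\X_k(B_t)$. For any such sequence,
\[
\limsup_k|A_k(H_k)|\le Ct^{-D}\|H\|_{\X(B_{2t})}.
\]
By separability and a diagonal argument, $F(H)=\lim_kA_k(H_k)$ exists along one subsequence for all $t$ and $H$. The same bound shows that it depends only on the germ of $H$. This proves (i). Part (ii) follows by applying Lemma~\ref{lem:comp}(i) to unit vectors on which $A_k$ attains its norm.

For the last assertion, let $T_j$ be the restriction from $\Sol^1(B(y,t))$ to $\Sol^1(B(y,2^{-j}t))$. It is a composition of $j$ maps of Hilbert--Schmidt norm at most $C_1$. By the inequality of arithmetic and geometric means, the $n$-th exterior power of each has norm at most $(C_1/\sqrt n)^n$. Hence the $n$-th singular value of $T_j$ is at most $(C_1/\sqrt n)^j$. Since $|F(u\otimes v)|\le C2^{jD}\|T_ju\|\,\|v\|$, the $n$-th singular value of $F$ is at most $C(2^DC_1/\sqrt n)^j$ for every $j$. It vanishes if $\sqrt n>2^DC_1$.
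\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:W}, \ref{thm:O} and \ref{thm:C}]
By the \emph{spline case} we mean (O), or (W) with $\V$ of spline type. If the theorem under consideration is false, there are admissible pairs of coefficients, indexed by $k$, such that
\begin{equation}\label{eq:contra}
\|h_k\|_{p_k}>k\,\delta_k.
\end{equation}
Here $\delta_k$ is the size of the difference of the data with $N=k$. We take $p_k=c/s$ in the spline case, with $c$ chosen in Step 4, and $p_k=1/k$ otherwise. We omit the index $k$ when possible and pass to subsequences freely. Constants may depend on the sequence, but not on $k$.

\smallskip
\textit{Step 1: scales and clusters.} Write $h=\sum_ih_i$, where $h_i=\varphi_i((\cdot-x_i)/\rho_i)$ is a nonzero atom, $\rho_i$ is a power of $2$ and $x_i\in\rho_i\Z^d$. In case (C) the sum lists all the cubes of both conductivities, even those that cancel. We may assume that the number of terms is constant.

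Consider the following finitely many bounded sequences: $1$, the sizes $\rho_i$, the distances $|x_i-x_j|$, and the distances from $x_i$ to the hyperplanes containing the faces of $x_j+[0,\rho_j]^d$. We may assume that each is always zero or never zero, and that the ratio of any two nonzero ones converges in $[0,\infty]$. Thus there are sequences of powers of $2$,
\[
r_1\ll r_2\ll\dots\ll r_{\bar\ell}=1,
\]
such that each nonzero sequence in the list is comparable to some $r_\ell$. Here $r\ll r'$ means $r/r'\to0$.

Among the indices with $\rho_i=O(r_\ell)$, the relation $|x_i-x_j|=O(r_\ell)$ is an equivalence. Its classes are the \emph{clusters} of level $\ell$; clusters of different levels are regarded as different. There is one cluster of level $\bar\ell$. The \emph{children} of a cluster $I$ of level $\ell$ are the clusters of level $\ell-1$ contained in it. The remaining atoms of $I$ have size comparable to $r_\ell$, and are called \emph{new}. Let $g_I$ be their sum, and put $A_I=A[\sum_{i\in I}h_i]$. Then
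\begin{equation}\label{eq:split}
A_I=A[g_I]+\sum_{J\text{ child of }I}A_J,\qquad h=\sum_Ig_I.
\end{equation}
All these functionals act on solutions for the full coefficients. Let $x_I$ be one of the points $x_i$, $i\in I$, belonging to a new atom if there is one.

For $\ell<\bar\ell$ we may assume that the blow-ups at $x_I$ behave as follows.
\begin{enumerate}
\item[(a)] In the variable $(x-x_I)/r_\ell$ the operators converge on $\R^d$. The limits have $q_a=0$, and $\sigma_a$ is locally constant off finitely many hyperplanes parallel to the coordinate ones. Outside a bounded set, $\sigma_a$ is homogeneous of degree zero about some point.
\item[(b)] If $r_\ell\ll t\ll r_{\ell+1}$, then in the variable $(x-x_I)/t$ the operators converge to conical ones, which do not depend on the sequence $t$.
\end{enumerate}
In (W) and (O) the rescaled potentials tend to zero uniformly, and both statements are clear. In (C), the value $\sigma_a(x)$ depends only on which cubes contain $x$. We may assume that these finitely many values converge, and that the signed distances from $x_I$ to the hyperplanes of the faces, divided by $r_\ell$, converge in $[-\infty,\infty]$. In (b), each hyperplane then either escapes to infinity or passes through the origin in the limit. In (a), the cubes of size $O(r_\ell)$ affect only a bounded set. Distinct parallel hyperplanes of the larger cubes are at distance $\gg r_\ell$, because these cubes are dyadic. Hence at most one of them survives in each direction, which proves (a).

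\smallskip
\textit{Step 2: the inductive claim and the limit of a cluster.} For a cluster $I$ of level $\ell$ define
\[
\mu_I=\omega_I\|g_I\|_\infty+\sum_{J\text{ child of }I}\|A_J\|_{x_J,\varepsilon r_\ell}.
\]
Here $\omega_I=\omega(x_I,r_\ell)$ if $\ell<\bar\ell$, $\omega_I=1$ if $\ell=\bar\ell$, and $\varepsilon=\varepsilon_\ell$ is a small power of $2$, independent of $k$.

We claim that for $\ell<\bar\ell$ there are $D_I>0$ and a power of two $T_I$ such that, for large $k$,
\begin{gather}
\mu_I\le C\|A_I\|_{x_I,T_Ir_\ell},\label{eq:low}\\
\|A_I\|_{x_I,t}\le2^{D_I}\|A_I\|_{x_I,2t}\qquad\text{for dyadic }t\in[T_Ir_\ell,\,r_{\ell+1}/T_I].\label{eq:doub}
\end{gather}
In the spline case we claim in addition that one can take
\begin{equation}\label{eq:DI}
D_I=\nu_I-\tfrac12,\qquad\nu_I=C_0(2|I|-1),
\end{equation}
where $C_0$ is the integer of Lemma~\ref{lem:order}.

We argue by induction on the level. Let $I$ have level $\ell\le\bar\ell$, and suppose that the claim holds for its children. Choose $\varepsilon\le\min_JT_J^{-1}$ so small that the balls $B(x_J,2\varepsilon r_\ell)$ are disjoint and contained in $\Omega$. If $\mu_I=0$ along a subsequence, then $A_I=0$ and the claim is trivial. So assume $\mu_I>0$.

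If $\ell<\bar\ell$, pass to the variable $(x-x_I)/r_\ell$. In case (O), divide $\phi$ by its norm in $\Sol^2(B(x_I,r_\ell))$. By \eqref{eq:phi}, it then converges locally uniformly to a nonzero harmonic polynomial of degree at most $D_0$. If $\ell=\bar\ell$, keep the original variable. We may assume that the operators converge, and then $\phi$ converges to a nonzero solution by Lemma~\ref{lem:comp}(ii).

In these variables the new atoms have finitely many possible sizes and positions, so we may assume that these are constant. Thus $\omega_Ig_I/\mu_I$ is bounded in a fixed finite-dimensional space, and converges uniformly to some $g$. The points $x_J$ converge to distinct points $y_J$. By \eqref{eq:doub} for $J$, Lemma~\ref{lem:point} applies to $A_J/\mu_I$ in the ball $B(x_J,\varepsilon r_\ell)$. It gives a point form $F_J$ of order at most $D_J$ at $y_J$. By the definition of $\mu_I$,
\[
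\|g\|_\infty+\sum_J\|F_J\|_{y_J,\varepsilon}\ge1,
\]
so $g$ and the $F_J$ are not all zero. Put $A=A[g]+\sum_JF_J$.

Let $U$ be $\Omega$ if $\ell=\bar\ell$, and any large ball otherwise. Let $H$ be a finite sum of products of $H^1(U)$ solutions of the limit equations. Let $H_k$ be the corresponding sum for the $k$-th equations, with the same traces. By \eqref{eq:split} and Lemmas~\ref{lem:comp}(ii) and \ref{lem:point}(i),
\begin{equation}\label{eq:conv}
\mu_I^{-1}A_I(H_k)\to A(H).
\end{equation}

\smallskip
\textit{Step 3: proof of the claim.} Let $\ell<\bar\ell$. By (a) and Lemma~\ref{lem:order}, there is a finite sum $H$ of products of entire solutions with $A(H)\neq0$ and $\|H\|_{\X(B_t)}\le Ct^{D'}$ for $t\ge1$. By \eqref{eq:conv}, for every fixed large $t$,
\begin{equation}\label{eq:liminf}
\liminf_k\mu_I^{-1}\|A_I\|_{x_I,tr_\ell}\ge c\,t^{-D'},
\end{equation}
with $c>0$ independent of $t$. Choose $D_I>D'$ outside the set $E$ that Lemma~\ref{lem:three} associates with the operators in (b).

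In the spline case, let $I$ have $n$ children and $b$ new atoms, so that
\[
\sum_J\nu_J=C_0(2|I|-2b-n).
\]
Lemma~\ref{lem:order} gives $D'+1\le C_0(2|I|-n)$ if $b=0$, in which case $n\ge1$. It gives $D'+1\le C_0(2|I|-b)$ if $b\ge1$. Either way $D'\le\nu_I-1$, so the choice \eqref{eq:DI} is allowed.

There is a large power of two $T_0$ such that, for large $k$ and all $t\in[T_0r_\ell,r_{\ell+1}/T_0]$, the inequality in \eqref{eq:doub} at radius $t$ implies the same inequality at radius $2t$. Otherwise this implication would fail along a sequence $r_\ell\ll t\ll r_{\ell+1}$, contrary to (b) and Lemma~\ref{lem:three}.

It remains to find a first radius. By \eqref{eq:mono}, \eqref{eq:upper} and \eqref{eq:phi}, we have $\|A_I\|_{x_I,T_0r_\ell}\le C\mu_I$. Fix $j_0$ and suppose that the inequality in \eqref{eq:doub} fails at all the radii $2^jT_0r_\ell$ with $0\le j<j_0$. For large $k$, \eqref{eq:liminf} then gives
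\[
C\ge\tfrac c2\,2^{j_0D_I}(2^{j_0}T_0)^{-D'}.
\]
This is false if $j_0$ is large. Hence the inequality holds at one of these radii, and so at all the following ones. This proves \eqref{eq:doub} with $T_I=2^{j_0}T_0$, and \eqref{eq:low} follows from \eqref{eq:liminf}.

\smallskip
\textit{Step 4: conclusion.} Let $I_*$ be the cluster of level $\bar\ell$, and suppose that $\mu_{I_*}>0$. The support of $g$ and the points $y_J$ lie in $K$. By Proposition~\ref{prop:cancel}, $A$ is nonzero on some product of $H^1(\Omega)$ solutions. By the Runge property recalled in Section~\ref{sec:tech}, applied to $K$, their traces may be taken with support in $\Gamma$. By linearity and continuity they may be taken among the $f_n$. Hence \eqref{eq:conv} gives $\mu_{I_*}\le C\delta_k$ for large $k$. This also holds if $\mu_{I_*}=0$.

Let $D\ge0$ be an upper bound for all the $D_I$. If $J$ is a child of a cluster $I$ of level $\ell$, then \eqref{eq:low} and \eqref{eq:doub} for $J$ give $\mu_J\le C(r_\ell/r_{\ell-1})^D\mu_I$. Multiplying these inequalities and using \eqref{eq:phi}, we find for every cluster $I$ of level $\ell$
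\[
\mu_I\le Cr_\ell^{-D}\delta_k,\qquad\|g_I\|_\infty\le Cr_\ell^{-D-d-D_0}\delta_k.
\]
The support of $g_I$ has measure $O(r_\ell^d)$. With $p=d/(D+d+D_0)\le1$, it follows that
\[
\|h_k\|_p^p\le\sum_I\|g_I\|_p^p\le C\delta_k^p.
\]
In the spline case we can take $D=2C_0s$, so that $p\ge c/s$ with $c=d/(2C_0+d+D_0)$. In all cases $p_k\le p$ for large $k$, which contradicts \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of optimality]
Let $\rho\le1/s$ be a power of $2$, let $Q=[0,\rho]^d$, and set
\[
h=\sum_{i=0}^{s-1}(-1)^i\binom{s-1}{i}\chi_{Q+i\rho e_1}\in\Cub_s.
\]
For harmonic $u,v\in H^1(\Omega)$, the usual bound on finite differences gives
\[
\Bigl|\int huv\Bigr|\le\rho^{d+s-1}\|\partial_1^{s-1}(uv)\|_{L^\infty(K)}\le C_s\rho^{d+s-1}\|u\|_{H^1(\Omega)}\|v\|_{H^1(\Omega)}.
\]
This integral represents the derivative of $\tau\mapsto\Lambda_{\tau h}$ at $0$. Hence, for small $\tau>0$, the operator norm of $\Lambda_{\tau h}-\Lambda_0$ is at most $C_s'\tau\rho^{d+s-1}$. Both potentials belong to $\Q_R$ if $R$ is large. On the other hand, $\|\tau h\|_p\ge\tau\rho^{d/p}$ and $\|\tau h\|_\infty\ge\tau$. Letting $\rho=M^{-1/d}\to0$ proves both lower bounds stated in Section~\ref{sec:main}. The same example works for the conductivities $1+\tau h$.
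\end{proof}

\section{Reconstruction}\label{sec:rec}

Although $N$ is not explicit, the data can be compressed to $O(s)$ numbers without losing H\"older stability. Fix a known background $q_0$, and let $\M$ be one of the classes
\[
\Q_R\cap(q_0+\Sigma_s),\qquad\Q_R\cap(q_0+\Cub_s),\qquad\{\sigma\in1+\Cub_s:\eqref{eq:lambda}\text{ holds}\}.
\]
Let $p$ and $N$ be given by the corresponding theorem, with $2s$ in place of $s$. We call a coefficient $a$ \emph{admissible} if it belongs to $\Q_R$ (or satisfies \eqref{eq:lambda}) and equals $q_0$ (or $1$) outside $K$.

Let $\xi_1,\dots,\xi_m$ and $\xi_1',\dots,\xi_m'$ be independent combinations of $f_1,\dots,f_N$ with standard Gaussian coefficients. The measurements are
\[
Y(a)=\bigl(\langle\Lambda_a\xi_i',\xi_i\rangle\bigr)_{i=1}^m\in\R^m.
\]
In case (O) we replace every $\xi'_i$ by $f$, so that only one input is applied.

\begin{theorem}\label{thm:rec}
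There are $C_*>0$ and $\theta\in(0,1]$, depending only on $d$, $\V$ and $\lambda$, such that for $m\ge C_*s$ the following holds almost surely, with a random constant $C$.

Let $\eta,\varepsilon\in(0,1]$. Let $\bar a$ be admissible and at $L^1$ distance less than $\varepsilon$ from $\M$, and let $|y-Y(\bar a)|\le\eta$. If $\hat a\in\M$ minimizes $|Y(\cdot)-y|$ over $\M$ up to an error $\eta$, then
\[
\|\hat a-\bar a\|_2\le C(\eta+\varepsilon^\theta)^{p/4}.
\]
\end{theorem}

The order of $m$ cannot be improved, since $s$ independent atoms carry $s$ free parameters. We make no claim on the cost of the minimization. The proof uses the covering argument for H\"older embeddings of Hunt and Kaloshin \cite{HK}.

\begin{proof}
Let $\Phi(a)$ be the matrix $(\langle\Lambda_af_i,f_j\rangle)_{i,j\le N}$, or in case (O) the vector $(\langle\Lambda_af,f_j\rangle)_{j\le N}$. Then $Y=G\circ\Phi$ for a random linear map $G$.

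\textit{Step 1: continuity.} For admissible coefficients, Alessandrini's identity gives
\begin{equation}\label{eq:forward}
|\Phi(a_1)-\Phi(a_2)|\le C\|a_1-a_2\|_1^\theta.
\end{equation}
For potentials $\theta=1$, because the solutions are bounded on $K$. For conductivities we use H\"older's inequality and Meyers' higher integrability of the gradients \cite{Mey}.

\textit{Step 2: covering numbers.} Let $\rho\le1$ be dyadic. An atom of size at least $\rho$ has $O(\rho^{-d})$ possible sizes and positions. A smaller atom is supported in one of $O(\rho^{-d})$ fixed cubes of side $C\rho$. This gives $O(\rho^{-ds})$ configurations of $s$ atoms. In each configuration, outside the small cubes, the sum lies in a ball of fixed radius for the supremum norm, in a space of dimension at most $s\dim\V$.

Hence $\M$ is covered by $O(\rho^{-s(d+\dim\V)})$ balls of radius $O(\rho)$ in $L^1$. By \eqref{eq:forward}, every subset of the bounded set $Z=\Phi(\M)-\Phi(\M)$ has a $\rho$-net with $O(\rho^{-\gamma})$ points, where $\gamma=2s(d+\dim\V)/\theta$.

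\textit{Step 3: compression.} Fix $X\ne0$, of operator norm $|X|$. Conditioning on one of the two Gaussian vectors shows that each entry of $GX$ has modulus at most $t|X|$ with probability at most $2\sqrt t$.

Take an $8^{-j}$-net of $\{X\in Z:|X|\ge2^{-j}\}$. The probability that $|GX|\le2\cdot4^{-j}$ at some point of the net is $O(8^{j\gamma}2^{-jm/2})$. This is summable if $m>6\gamma$, which determines $C_*$. Also, $\|G\|8^{-j}\le4^{-j}$ for large $j$. By the Borel--Cantelli lemma, almost surely for all large $j$ and all $X\in Z$,
\[
|X|\ge2^{-j}\quad\Longrightarrow\quad|GX|\ge4^{-j}.
\]
Thus $|X|^2\le C|GX|$ on $Z$. By \eqref{eq:holder},
\begin{equation}\label{eq:Y}
\|a_1-a_2\|_2\le C|Y(a_1)-Y(a_2)|^{p/4},\qquad a_1,a_2\in\M.
\end{equation}

\textit{Step 4: noise and mismodeling.} Choose $a\in\M$ with $\|a-\bar a\|_1\le\varepsilon$. By \eqref{eq:forward}, $|Y(a)-y|\le\eta+C\varepsilon^\theta$, and so $|Y(\hat a)-Y(a)|\le3\eta+C\varepsilon^\theta$. The result follows from \eqref{eq:Y} and $\|a-\bar a\|_2\le C\varepsilon^{1/2}$.
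\end{proof}

\section{Absence of cancellations and vanishing orders}\label{sec:tech}

In this section, either $\sigma_a=1$ and $q_a$ is bounded, or $q_a=0$ and $\sigma_a$ is locally constant off finitely many hyperplanes parallel to the coordinate ones. Solutions have the unique continuation property from open sets. In the second situation this holds because they are harmonic in each cell, and vanishing Cauchy data pass across a flat interface.

Let $U$ be a bounded connected Lipschitz domain in which the Dirichlet problems are well posed. Unique continuation gives the \emph{Runge property} \cite{Lax,RS}. If $X\subseteq U$ is a finite union of disjoint compact convex sets, every solution near $X$ is a limit, in $H^1$ of a neighbourhood of $X$, of $H^1(U)$ solutions. Their traces may be taken with support in any given nonempty open subset of $\partial U$.

We consider functionals
\begin{equation}\label{eq:A}
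A=A[g]+F_1+\dots+F_n,
\end{equation}
where the $F_i$ are point forms at distinct points $y_i$, and $g$ is bounded with compact support. In cases (O) and (C), $g$ is constant on the cells of a cubic grid. In case (O), $\phi$ is a nonzero solution in $U$ of a Schr\"odinger equation with bounded potential.

\begin{proposition}\label{prop:cancel}
Suppose that the convex hull $X$ of $\supp g\cup\{y_1,\dots,y_n\}$ is contained in $U$. If $A$ vanishes on all products of $H^1(U)$ solutions, then $g=0$ and $F_1=\dots=F_n=0$.
\end{proposition}

\begin{proof}
It suffices to prove that $g=0$. Indeed, by the Runge property we can then approximate any germ at $y_i$, together with the zero germ at the other points, and so $F_i=0$.

Suppose that $g\neq0$. In cases (W) and (C) we show that $A[g]$ has infinite rank, which contradicts the last assertion of Lemma~\ref{lem:point}.

\smallskip
\textit{Case (W).} This is a variant of \cite[Theorem D]{ASS}, where $g=q_1-q_2$ or $q_1=q_2$. Let $\hat g(\xi)=\int ge^{-i\xi\cdot x}dx$. Choose a $2$-plane through the origin on which $\hat g\not\equiv0$, and a unit vector $e$ orthogonal to it. For any $m$, take pairwise nonparallel $\xi_1,\dots,\xi_m$ in the plane with $\hat g(\xi_j)\ne0$, and unit vectors $\eta_j\perp\xi_j$ in the plane. The vectors
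\[
\zeta_j^\pm=-\tfrac i2\xi_j\pm\Bigl(\tau e+i\sqrt{\tau^2-|\xi_j|^2/4}\;\eta_j\Bigr)
\]
satisfy $\zeta_j^\pm\cdot\zeta_j^\pm=0$. By \cite{SU}, the two equations have $H^1(U)$ solutions $u_j=e^{\zeta_j^+\cdot x}(1+o(1))$ and $v_j=e^{\zeta_j^-\cdot x}(1+o(1))$, with errors tending to zero in $L^2(U)$ as $\tau\to\infty$. The $\eta_j$ are distinct, so the Riemann--Lebesgue lemma gives
\[
A[g](u_j\otimes v_l)\to\delta_{jl}\,\hat g(\xi_j).
\]
Hence the rank is at least $m$.

\smallskip
\textit{Case (C).} We use singular solutions, as in \cite{AV}. After a translation, $\supp g$ lies in $\{x_d\le0\}$ and has a face on $\{x_d=0\}$. Take a small ball $B\subseteq U$, centred on this face, in which $g=g_0\chi_{\{x_d<0\}}$ with $g_0\ne0$, and in which $\sigma_a$ equals a constant $\sigma_a^\pm$ for $\pm x_d>0$. Fix distinct points $z_1,\dots,z_m$ of $\frac12B\cap\{x_d=0\}$. For small $t>0$ set
\[
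w_j^a(x)=\begin{cases}|x-z_j-te_d|^{2-d},&x_d<0,\\
\vartheta_a|x-z_j-te_d|^{2-d}+(1-\vartheta_a)|x-z_j+te_d|^{2-d},&x_d>0,\end{cases}
\]
where $(2\vartheta_a-1)\sigma_a^+=\sigma_a^-$. This function solves $L^aw=0$ in $B\setminus\{z_j+te_d\}$. Multiply it by a cutoff supported in $B$ and equal to $1$ on $\frac34B$, and correct the error by a function in $H_0^1(U)$. The correction is bounded in $H^1$ as $t\to0$. We obtain solutions $u_j^a$ in $U\setminus\{z_j+te_d\}$ with
\[
A[g](u_j^1\otimes u_l^2)=c_d\,g_0\,\delta_{jl}\,t^{2-d}+O(t^{1-d/2}),\qquad c_d>0.
\]
This matrix is invertible for small $t$. By the Runge property for the convex hull of $\supp g$, the rank of $A[g]$ on $H^1(U)$ solutions is at least $m$.

\smallskip
\textit{Case (O).} We adapt the corner scattering argument of \cite{BPS}, allowing for a point form at the corner. Let $G$ be the Dirichlet Green function of $L^1$ in $U$. Set $w(y)=A(G(\cdot,y))$ for $y\notin\{y_1,\dots,y_n\}$. Away from these points $L^1w=g\phi$, and near $y_i$ the function $w$ is bounded by a negative power of $|y-y_i|$. By the Runge property, $w=0$ in $U\setminus X$.

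Choose a vector $e$ with positive entries such that $e\cdot x$ has a unique minimum point on $\supp g$, and move this point to the origin. Near the origin, $g=g_0\chi_O$ with $g_0\ne0$ and $O=(0,\infty)^d$. By unique continuation, first in the part of a convex neighbourhood of $X$ where $e\cdot x<0$ and then around the corner, $w=0$ outside $\overline O$ near the origin.

We use a standard consequence of the expansion of the Newtonian kernel in spherical harmonics. Let $b\in\Z+\frac12$. If $v=O(|x|^b)$ and $\Delta v=O(|x|^{b-1})$ in a punctured ball, then
\begin{equation}\label{eq:expand}
v=v_0+O(|x|^{b+1}),
\end{equation}
where $v_0$ is harmonic in $\R^d\setminus\{0\}$ and homogeneous of degree $b+\frac12$.

By strong unique continuation, $\phi$ vanishes to finite order. Applying \eqref{eq:expand} repeatedly, we get $\phi=P+O(|x|^{j+1/2})$ for a nonzero homogeneous harmonic polynomial $P$, of some degree $j$. Next, suppose that $w=O(|x|^b)$ with $b<j$. Then \eqref{eq:expand} applies to $w$. Its homogeneous term vanishes outside $\overline O$, and hence everywhere, so $w=O(|x|^{b+1})$. After finitely many steps we reach $w=O(|x|^{j+1/2})$. Thus the singularity is removable, and near the origin
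\[
\Delta w=\bigl(-g_0P+O(|x|^{j+1/2})\bigr)\chi_O.
\]

Let $\zeta\in\C^d$ have entries with positive real parts and satisfy $\zeta\cdot\zeta=0$. Test the last identity against $e^{-\tau\zeta\cdot x}$ times a cutoff equal to $1$ near the origin. As $\tau\to\infty$, the left-hand side is exponentially small. The right-hand side equals
\[
-g_0\,\tau^{-j-d}\int_OPe^{-\zeta\cdot x}dx+O(\tau^{-j-d-1/2}).
\]
So the integral vanishes for all such $\zeta$. However, by \cite[Theorem 2.5]{BPS}, for $d\ge3$ the Laplace transform over $O$ of a nonzero homogeneous harmonic polynomial cannot vanish on a nonempty open subset of $\{\zeta\cdot\zeta=0\}$. This is a contradiction.
\end{proof}

The last lemma shows that $A$ is detected by solutions of polynomial growth. In the spline case it bounds their degree additively, which is the source of the exponent $1/s$.

\begin{lemma}\label{lem:order}
Suppose that the operators (and $\phi$) are defined on $\R^d$ and that $q_a=0$. Suppose also that, outside a bounded set, $\sigma_a$ is homogeneous of degree zero about some point. If $g,F_1,\dots,F_n$ in \eqref{eq:A} are not all zero, there are $D'\ge0$ and a finite sum $H$ of products of entire solutions such that
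\[
A(H)\ne0,\qquad\|H\|_{\X(B_t)}\le Ct^{D'}\quad\text{for }t\ge1.
\]

Assume further that $\sigma_a=1$, that $\V$ is of spline type, that $g$ is a sum of $b$ translated and dilated elements of $\V$, and that $F_i$ has order at most $\nu_i-\frac12$ with $\nu_i\in\N$. In case (O), assume that $\phi$ is a polynomial of degree at most $D_0$. Then one can take
\[
D'+1=\begin{cases}\sum_i\nu_i,&b=0,\\ \sum_i\nu_i+C_0(n+b),&b\ge1,\end{cases}
\]
where $C_0\in\N$ depends only on $d$, $\V$ and $D_0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:cancel}, for the first part it suffices to approximate a solution $u$ in a large ball $B$, locally in $H^1$, by entire solutions of polynomial growth. We drop the index $a$. Let $\sigma_\infty$ be the homogeneous function that agrees with $\sigma$ outside a compact subset of $B$, and take $B$ centred at its vertex. Let $w$, in the homogeneous Sobolev space $\dot H^1(\R^d)$, solve
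\[
\nabla\cdot(\sigma_\infty\nabla w)=-\nabla\cdot((\sigma-\sigma_\infty)\nabla u).
\]
Then $v=u-w$ solves the equation with conductivity $\sigma_\infty$ in $B$, and
\[
\nabla\cdot(\sigma\nabla w)=-\nabla\cdot((\sigma-\sigma_\infty)\nabla v)\qquad\text{in }\R^d.
\]
Let $v_j$ be the partial sums of the expansion of $v$ in homogeneous solutions. Let $w_j\in\dot H^1(\R^d)$ solve the last equation with $v_j$ in place of $v$. Then $v_j+w_j$ is an entire solution for $\sigma$, and $v_j+w_j\to u$ in $H^1_{\rm loc}(B)$. It has polynomial growth, because $w_j\in L^{2d/(d-2)}(\R^d)$.

For the second part, take $\zeta,\zeta'\in\C^d$ with $\zeta\cdot\zeta=\zeta'\cdot\zeta'=0$, and consider the entire function
\[
\psi(\tau)=A\bigl(e^{\tau\zeta\cdot x}\otimes e^{\tau\zeta'\cdot x}\bigr).
\]
In case (O), omit the second factor and put $\zeta'=0$. The powers $(\zeta\cdot x)^j$ span the harmonic polynomials, and $A$ does not vanish on all their products. So we can choose $\zeta,\zeta'$ with $\psi\not\equiv0$. By continuity, we can also arrange that no coordinate of $\xi=\zeta+\zeta'$ vanishes.

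Define the \emph{length} of an exponential polynomial $\sum_lP_l(\tau)e^{\beta_l\tau}$ to be $\sum_l(\deg P_l+1)$. One of length $m$ solves a linear differential equation of order $m$ with constant coefficients. Hence, unless it is zero, it vanishes at the origin to order at most $m-1$. This is the classical fact behind Prony's method.

By the bound on its order, $F_i$ annihilates the homogeneous terms at $y_i$ of degree at least $\nu_i$. Its contribution to $\psi$ is therefore $e^{\tau\xi\cdot y_i}$ times a polynomial of degree less than $\nu_i$. If $b=0$, then $\psi$ has length at most $\sum_i\nu_i$.

Now let $b\ge1$. For a cube $Q$ and a polynomial $P$ of degree at most $n_0$, integration by parts gives
\[
\int_QP\,e^{\tau\xi\cdot x}dx=\sum_{z\text{ vertex of }Q}e^{\tau\xi\cdot z}\sum_{j=d}^{d+n_0}c_{z,j}\,\tau^{-j}.
\]
Each of the $b$ terms of $g$ contributes at most $n_1$ such integrals, where $n_0$ and $n_1$ depend only on $\V$ and $D_0$. Thus $\tau^{d+n_0}\psi(\tau)$ is an exponential polynomial of length at most
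\[
\sum_i(\nu_i+d+n_0)+b\,n_12^d(n_0+1)\le\sum_i\nu_i+C_0(n+b),
\]
where $C_0=\max\{d+n_0,\,n_12^d(n_0+1)\}$.

In both cases, $\psi$ has a nonzero Taylor coefficient of order at most $D'$. This coefficient is $A(H)$, where $H$ is a sum of products of harmonic polynomials of total degree at most $D'$.
\end{proof}

\end{document}
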